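\documentclass[twocolumn,amsmath,amssymb,pra,aps]{revtex4-1}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title{Sample-optimal symmetry verification at minimal circuit cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much circuitry is needed to verify symmetries with the fewest possible shots.
If a noisy $N$-qubit state passes verification with probability $p$, post-processing multiplies the number of shots by $p^{-2}$, whereas direct verification multiplies it by $p^{-1}$ but in general needs circuits that grow with the system.
We give an ancilla-free protocol with overhead $O(p^{-1})$ for every group of commuting Pauli symmetries and every state.
Its depth is $O(\log m+m/\log N)$, where $m\approx\log_2(1/p)$, regardless of the number and weight of the symmetries.
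It can also be run with $N/2+O(p^{-2}\log p^{-1})$ two-qubit gates.
We prove that the depth is optimal up to a constant factor, and that the coefficient $1/2$ is optimal.
For blockwise symmetries under weak depolarizing noise we further give a zero-cost protocol that lowers the overhead from $p^{-2}$ to $p^{-3/2}$, the best exponent for unbiased estimation with single-qubit measurements.
\end{abstract}
\maketitle

\section{Introduction}
Present quantum processors run circuits large enough that most shots contain a fault, yet have too few qubits to correct faults at scale.
Their usefulness therefore rests on error mitigation, in which accuracy is bought with repetitions of the experiment~\cite{Tem17,Cai23}.
One of the most widely used techniques is symmetry verification~\cite{Bon18,Mca19}, which removes the part of a noisy state that violates known conservation laws.

Bonet-Monroig \emph{et al.}~\cite{Bon18} showed that this can be done either directly, with added circuitry, or at zero circuit cost by post-processing.
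The second approach has been extended to large symmetry groups by sampling group elements~\cite{Mcc20,Cai21,Tsu23}.
If $p$ is the probability of passing verification, the direct approach multiplies the number of shots by $p^{-1}$ and post-processing multiplies it by $p^{-2}$~\cite{Cai23,Tom26}.
The gap is large, as $p$ decays exponentially with the expected number of faults.
Wada \emph{et al.}~\cite{Wad25} interpolate between the two by detecting frequent errors directly and rare errors virtually, and O'Leary \emph{et al.}~\cite{Ole26} optimize which symmetries to measure.
Both choices rely on knowledge of the noise.
Measuring all $r$ generators of a general group on $N$ qubits without ancillas takes $O(rN/\log r)$ gates~\cite{Cra21}, or depth $O(N\log r)$~\cite{Mur23} or $O(N/\log N)$~\cite{Jia20,Dep26}.
A counting argument shows that Clifford depth $\Omega(r/\log N)$ is unavoidable for that task~\cite{Dal23}.

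In this work we show that the overhead $O(p^{-1})$ is available far more cheaply, with no assumption on the noise in the state.
Whenever $p\geq1/\mathrm{poly}(N)$ it takes depth $O(\log\log p^{-1})$ and no ancillas.
For fixed $p$ and large $N$ it takes half a two-qubit gate per qubit.
The main tool is a circuit that jointly measures any $M$ commuting Pauli operators in depth $O(\log M+M/\log N)$.
We prove matching lower bounds, which allow non-Clifford gates, adaptive choices of circuit and biased estimators.
We then improve the zero-cost protocol itself under local noise, and finally study faults in the verification circuit.

\section{Definitions}
A symmetry group $\GG$ is generated by $r<N$ independent commuting Pauli operators, with signs chosen so that the target state has eigenvalue $+1$ for each.
The projector onto the target space, and the maximally mixed state on it, are
\begin{equation}
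\Pi=2^{-r}\sum_{g\in\GG}g,\qquad \sigma=\Pi/\Tr[\Pi].
\end{equation}
We call $\GG$ \emph{detecting} if every single-qubit Pauli error anticommutes with some element of $\GG$.
This is the property that Ref.~\cite{Bon18} arranges by inserting and rotating symmetries.

Let $P\notin\pm\GG$ be a Pauli observable that commutes with $\GG$.
For a noisy state $\rho$, the pass probability and the verified expectation value are
\begin{equation}
p=\Tr[\Pi\rho],\qquad \mu=\Tr[P\Pi\rho]/p.
\end{equation}
A symmetric Hamiltonian is a linear combination of Pauli operators that commute with $\GG$, and may be treated term by term.
We take $p\leq1/2$ and $\epsilon\leq1/4$.
Suppose that a protocol uses $T$ shots and, for every state with pass probability $p$, finds $\mu$ to within $\epsilon$ with probability at least $2/3$.
Its \emph{overhead} is $\Gamma=\epsilon^2T$.

Unless stated otherwise, a shot applies a unitary circuit to the $N$ qubits of $\rho$ and then reads out every qubit.
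Any two qubits may interact, and depth counts layers of two-qubit gates.
We treat this circuit as ideal until Sec.~\ref{sec:noise}.

Our protocols produce single-shot variables $Y_P$ and $Y_1$ with means $p\mu$ and $p$, and second moments at most some number $R$.
We spend $T/2$ shots on each.
For $T\geq192R/(\epsilon p)^2$, Chebyshev's inequality puts both sample means within $\delta=\epsilon p/4$ of their expectations with probability at least $2/3$.
Their ratio is then within $2\delta/(p-\delta)\leq\epsilon$ of $\mu$, so
\begin{equation}
\Gamma=O(R/p^2).\label{eq:gamma}
\end{equation}

\section{Symmetry verification with random checks}\label{sec:random}
Standard post-processing measures $Pg$ for a random $g\in\GG$.
Every shot returns $\pm1$, so $R=1$.
Shots outside the target space cancel on average, but still add to the variance.
It is enough to discard most of them, and to let the others cancel.

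In each shot, draw $g_0,g_1,\ldots,g_m$ independently and uniformly from $\GG$.
Jointly measure the $M=m+1$ commuting operators
\begin{equation}
Pg_0,\;g_1,\;\ldots,\;g_m.
\end{equation}
Let $Y_P$ be the outcome of $Pg_0$ if the checks $g_1,\ldots,g_m$ all return $+1$, and zero otherwise.
Define $Y_1$ likewise, with $P$ replaced by the identity.
As $\EE[g_j]=\Pi$,
\begin{align}
\EE[Y_P]&=\Tr\Big[\rho P\Pi\Big(\frac{1+\Pi}{2}\Big)^m\Big]=p\mu,\\
\EE[Y_P^2]&=\Tr\Big[\rho\Big(\frac{1+\Pi}{2}\Big)^m\Big]=p+(1-p)2^{-m},\label{eq:second}
\end{align}
and similarly for $Y_1$.
The whole group is thus verified exactly for every $m$, with overhead
\begin{equation}
\Gamma=O\big(p^{-1}+2^{-m}p^{-2}\big).\label{eq:tradeoff}
\end{equation}
The choice $m=0$ is standard post-processing, and $m=\lceil\log_2p^{-1}\rceil$ gives $\Gamma=O(p^{-1})$.
If $m\geq r$, we instead measure $P$ and the $r$ generators, which gives $R=p$.

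Random parity checks are familiar from hashing~\cite{Ben96}, and Eq.~\ref{eq:second} is the reduction factor of Ref.~\cite{Wad25} averaged over a random subgroup.
The difficulty is that random elements of $\GG$ typically have weight proportional to $N$, even when the generators are local.
Measuring them one by one with the parity trees of Ref.~\cite{Bon18} takes depth of order $m\log N$ and of order $mN$ gates.

\section{Shallow in-line verification circuits}\label{sec:circuits}
A final measurement need not collect each parity on one qubit.
It only has to make the operators commute on every qubit separately, after which their values are products of single-qubit outcomes.

\medskip\noindent\textbf{Result 1.}
\emph{Any $M\geq2$ commuting Pauli operators on $N$ qubits can be jointly measured with Clifford gates and no additional qubits, in each of the following ways:}

\emph{(a) in depth $O(\log M+M/\log N)$;}

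\emph{(b) with at most $N/2+M4^M$ two-qubit gates;}

\emph{(c) in depth $O(M)$ on a nearest-neighbour line, if one round of qubit resets is allowed.}
\medskip

Together with Sec.~\ref{sec:random}, this gives $\Gamma=O(p^{-1})$ for every $\GG$, $P$ and $\rho$ at depth
\begin{equation}
O\Big(\log M+\frac{M}{\log N}\Big),\quad M=1+\min\big(r,\lceil\log_2p^{-1}\rceil\big),\label{eq:depth}
\end{equation}
or with $N/2+O(p^{-2}\log p^{-1})$ two-qubit gates, or at depth $O(\log p^{-1})$ on a line.

To prove Result 1, we describe qubit $i$ by two columns $x_i,z_i\in\FF_2^M$.
Their $\alpha$-th entries record whether the $\alpha$-th operator has an $X$ or a $Z$ component on that qubit.
Signs are tracked classically and play no role.
A CNOT from $i$ to $j$ adds $x_i$ to $x_j$ and $z_j$ to $z_i$.
A CZ adds $x_j$ to $z_i$ and $x_i$ to $z_j$.
The matrix
\begin{equation}
\omega_i=x_iz_i^T+z_ix_i^T
\end{equation}
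records which pairs of operators anticommute on qubit $i$.
The operators commute, so $\sum_i\omega_i=0$.
Moreover, Clifford gates within a set of qubits preserve the sum of $\omega_i$ over that set.
We call a qubit \emph{finished} if $\omega_i=0$, which holds whenever $x_i$ and $z_i$ are linearly dependent.
Our goal is to finish every qubit, and we do so in three steps.

\emph{Pairing.}
Cut the columns into $t=\lceil M/\ell\rceil$ chunks of at most $\ell$ bits.
(Matching of chunks is also used in CNOT synthesis~\cite{Pat08}.)
We give each qubit a label $(a,b)$, initially $(0,0)$, which certifies that the first $a$ chunks of $x_i$ and the first $b$ chunks of $z_i$ vanish.
A qubit with $a=t$ or $b=t$ is finished, and takes no further part.

In each round, sort the participating qubits into classes according to their label, chunk $a+1$ of $x_i$, and chunk $b+1$ of $z_i$.
Pair up the qubits of each class, permanently setting one aside if the class has odd size.
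Apply a CNOT to each pair.
This clears chunk $b+1$ of the control's $z$ column and chunk $a+1$ of the target's $x$ column, and keeps earlier chunks at zero.
The new labels are $(a,b+1)$ and $(a+1,b)$.

Each round raises $a+b$ by one, so there are at most $2t-1$ rounds.
Each of the $t^2$ labels with $a,b<t$ occurs in only one round, where it gives at most $4^\ell$ classes.
All qubits are now finished, except for at most $t^24^\ell$ that were set aside.

\emph{Splitting.}
The $\omega_i$ are symmetric with zero diagonal, so they lie in a space of dimension $M(M-1)/2$.
Any larger collection of them has a nonempty subset that sums to zero.
The $\omega_i$ of all the qubits set aside also sum to zero.
By repeatedly removing such subsets, we split these qubits into blocks of size $B\leq M(M-1)/2+1$, each with zero sum.
The operators commute on each block, so the blocks can be treated in parallel.

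\emph{Finishing a block.}
Choose $k\leq M$ pivot qubits whose columns $x_1,\ldots,x_k$ are a basis for the span of the block's $x$ columns.
Apply CNOTs from the pivots to clear the $x$ column of every other qubit in the block.
Those qubits are finished, and hence $\sum_{i\leq k}\omega_i=0$.
Choose vectors $y_j$ with $y_j\cdot x_i=\delta_{ij}$.
Applying $\sum_{i\leq k}\omega_i$ to $y_j$ gives
\begin{equation}
z_j=\sum_{i\leq k}c_{ij}x_i,\qquad c_{ij}=z_i\cdot y_j.
\end{equation}
The inner product of this equation with $y_l$ gives $c_{jl}=c_{lj}$.
A CZ on each pair $i<j$ with $c_{ij}=1$ therefore leaves $z_j=c_{jj}x_j$, and finishes the pivots.
The block has used at most $MB$ gates.

Part (b) follows by taking $\ell=M$.
There is then one round of at most $N/2$ CNOTs, and at most $4^M$ qubits are set aside.

For part (a) we must parallelize the last step.
We first note that a bit $u$ can be added to $n$ qubits in an arbitrary state in depth $2\lceil\log_2n\rceil+1$.
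Let $W$ be the CNOT tree on these qubits that maps $(1,0,\ldots,0)$ to $(1,\ldots,1)$.
Applying $W^{-1}$, adding $u$ to the first qubit and applying $W$ performs this fan-out.

Suppose first that $N\geq M^{10}$, and take $\ell=\lfloor\frac14\log_2N\rfloor$.
Pairing has depth $O(1+M/\log N)$, and sets aside at most $M^2\sqrt N$ qubits.
Up to Hadamard gates, each of the two stages of finishing is a product of CZ gates, with fewer than $M^2$ on any qubit.
We parallelize them as in Ref.~\cite{Moo01}, but with finished qubits in place of clean ancillas.
For each CZ between bits $u$ and $v$, borrow two finished qubits holding bits $e$ and $f$.
Modulo two,
\begin{equation}
uv=ef+(e+u)f+(e+u)(f+v)+e(f+v).
\end{equation}
We apply four CZ gates to the borrowed pair, following them in turn by additions of $u$ to $e$, $v$ to $f$, $u$ to $e$, and $v$ to $f$.
This produces the phase $(-1)^{uv}$ and acts as the identity on the borrowed qubits.
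When all gates of a stage are treated at once, the additions are disjoint fan-outs, and the depth is $O(\log M)$.
There are enough qubits to borrow, as $(1+2M)M^2\sqrt N\leq N$.

Now suppose that $N<M^{10}$.
If $N<M$, we first discard dependent operators, so we may assume $M\leq N$.
We use two published facts.
Every $n$-qubit Clifford unitary has an ancilla-free circuit of depth $O(n/\log n)$~\cite{Jia20}.
Every $M\times M$ matrix over $\FF_2$ with $M\geq2$ is a sum of two invertible matrices~\cite{Zel54}.

In this case we skip pairing and splitting.
Choose a control register of $M$ qubits whose $x$ columns span all the $x_i$.
Divide the other qubits into registers of size $M$ and one smaller remainder.
Clearing the $x$ columns of register $j$ is a map $v_j\mapsto v_j+A_ju$ on computational basis states, where $u$ is the content of the control register.
If every $A_j$ is invertible, we apply $A_j^{-1}$ to each register, fan out $u$ to all registers, and apply $A_j$.
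General $A_j$ need two such passes.
One Clifford unitary on fewer than $2M$ qubits clears the remainder.
The operators then commute on the control register, and one more Clifford unitary finishes it.
The total depth is $O(M/\log M+\log N)$.
This proves part (a), because $\log N<10\log M$.

For part (c) we use that every $n$-qubit Clifford unitary has depth $O(n)$ on a line~\cite{Mas18}.
This settles the case $N<2M$.
Otherwise, cut the line into segments of between $2M$ and $4M$ qubits.
By symplectic Gram--Schmidt reduction, a Clifford unitary on a segment moves the restrictions of all $M$ operators onto at most $M$ qubits.
We reset the remaining qubits, of which each segment has at least $M$.
This does not affect the outcome distribution.

Let $\Omega_j$ be the sum of $\omega_i$ to the left of cut $j$.
As it is alternating, it can be written as $\sum_l(u_lv_l^T+v_lu_l^T)$ with at most $M/2$ terms.
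For each term, prepare a Bell pair across the cut from reset qubits, treating even and odd cuts in turn.
As in entanglement-assisted coding~\cite{Bru06}, multiply the $\alpha$-th operator by $(XX)^{u_{l\alpha}}(ZZ)^{v_{l\alpha}}$ on pair $l$.
These factors equal $+1$ on the Bell pairs, so the outcomes are unchanged.
The sum of $\omega_i$ over the segment between cuts $j-1$ and $j$ is now
\begin{equation}
\Omega_{j-1}+(\Omega_{j-1}+\Omega_j)+\Omega_j=0.
\end{equation}
Each segment can therefore be finished on its own, and the total depth is $O(M)$.

\section{Optimality of the verification circuits}\label{sec:lower}
We now allow arbitrary two-qubit gates and arbitrary classical processing.
The circuit for a shot may be random, and may depend on all earlier outcomes.

\medskip\noindent\textbf{Result 2.}
\emph{(a) Every protocol has $\Gamma\geq1/(144p)$.}

\emph{(b) If $\GG$ is detecting and each shot uses at most $n_2$ two-qubit gates, then}
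\begin{equation}
\Gamma\geq\frac{1-2n_2/N}{432\,p^2}.\label{eq:gates}
\end{equation}

\emph{(c) There are constants $c,m_0>0$ such that, for all $m_0\leq m\leq N$, some $N$-qubit group requires depth at least $c(\log m+m/\log N)$ to reach $\Gamma\leq2^{-m}/(144p^2)$.}
\medskip

By (b), an overhead $O(p^{-1})$ needs $\frac N2(1-O(p))$ two-qubit gates for every detecting group.
This matches the leading coefficient of Result 1(b) as $p\to0$.
By (c), the depth in Eq.~\ref{eq:depth} is optimal for the worst group at given $N$ and $p$.
The same order of depth is needed even to reach $\Gamma=p^{-2+\eta}$ for a fixed $\eta>0$ and small $p$.

All three parts follow from a two-point argument.
Let $\tau$ be a state with $\Pi\tau=0$, and set
\begin{equation}
\rho_\pm=p(1\pm2\epsilon P)\sigma+(1-p)\tau.
\end{equation}
These states have pass probability $p$ and $\mu=\pm2\epsilon$, so a protocol must tell them apart.
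A shot measures in some basis $\{\phi\}$, and we write $\langle A\rangle=\langle\phi|A|\phi\rangle$.
Suppose that all accessible basis states satisfy
\begin{equation}
\langle\sigma\rangle\leq L\langle\tau\rangle.\label{eq:L}
\end{equation}
We have $|\langle\rho_+-\rho_-\rangle|\leq4\epsilon p\langle\sigma\rangle$ and $\langle\rho_-\rangle\geq\frac12(p\langle\sigma\rangle+\langle\tau\rangle)$.
The relative entropy between the two outcome distributions of a shot is thus at most
\begin{equation}
\sum_\phi\frac{\langle\rho_+-\rho_-\rangle^2}{\langle\rho_-\rangle}\leq32\epsilon^2\min(p,Lp^2).
\end{equation}
By the chain rule, $T$ adaptive shots give at most $T$ times this value.
The two records must differ by $1/3$ in total variation, which by Pinsker's inequality needs relative entropy $2/9$.
Hence
\begin{equation}
\Gamma\geq\frac1{144}\max\Big(\frac1p,\frac1{Lp^2}\Big).\label{eq:lower}
\end{equation}
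The first term does not use Eq.~\ref{eq:L}, and is part (a).

For part (b), let $\tau$ be $\sigma$ after one uniformly random single-qubit Pauli error.
Then $\Pi\tau=0$, because $\GG$ is detecting.
At least $N-2n_2$ qubits meet no two-qubit gate, and $\phi$ has a pure tensor factor $\psi$ on each of them.
For the density matrix of such a factor,
\begin{equation}
X\psi X+Y\psi Y+Z\psi Z=2-\psi\geq\psi.
\end{equation}
It follows that $\langle\tau\rangle\geq\langle\sigma\rangle(N-2n_2)/(3N)$, which gives Eq.~\ref{eq:gates}.

For part (c), take $\tau\propto1-\Pi$, so that
\begin{equation}
\frac{\langle\sigma\rangle}{\langle\tau\rangle}\leq\frac{2^r\langle\Pi\rangle}{1-\langle\Pi\rangle}.\label{eq:ratio}
\end{equation}
It suffices to find a group with $L<2^m$ at the stated depth.
We use a different group for each of the two terms, and keep whichever gives the larger bound.

The term $\log m$ comes from a light-cone argument of the kind used in Refs.~\cite{Bra06,Ans20}.
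For large $n$ there are stabilizer codes on $n$ qubits with a logical qubit and distance $d=\Omega(n)$~\cite{Cal96}.
Place one on $n=\lfloor m/2\rfloor$ of the qubits, and leave the others unconstrained.
Let $\phi$ be a basis state of a depth-$D$ circuit with $2^D<d$, and put $\delta=1-\langle\Pi\rangle$.

Let $Q_i$ project onto the event that readout bit $i$ differs from its value in $\phi$.
Then $Q_i\phi=0$ and $1-|\phi\rangle\langle\phi|\leq\sum_iQ_i$.
Each $Q_i$ acts on at most $2^D$ qubits, and at most $n2^D\leq n^2$ of them touch the code.
Of two anticommuting logical Pauli operators, one, say $V$, has $\langle V\rangle^2\leq1/2$.
The Knill--Laflamme conditions~\cite{Kni97} give $\Pi Q_i\Pi=\Pi\otimes W_i$, with $W_i$ acting outside the code.
This operator commutes with $V$, so
\begin{equation}
\|Q_iV\Pi\phi\|=\|Q_i\Pi\phi\|=\|Q_i(1-\Pi)\phi\|\leq\sqrt\delta.
\end{equation}
Hence $\|Q_iV\phi\|\leq2\sqrt\delta$, and $Q_iV\phi=0$ if $Q_i$ does not touch the code.
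Summing over $i$,
\begin{equation}
\tfrac12\leq1-\langle V\rangle^2\leq\sum_i\|Q_iV\phi\|^2\leq4n^2\delta.
\end{equation}
Equation~\ref{eq:ratio} now gives $L\leq8n^22^n<2^m$ for large $m$.
A depth of at least $\log_2d=\log_2m-O(1)$ is therefore necessary.

For the term $m/\log N$, we show in the appendix that for $N\geq8$ and $1\leq D\leq N$ there is a group with $r=\lfloor N/4\rfloor$ such that
\begin{equation}
2^r\langle\Pi\rangle\leq8N^{800D}\label{eq:randomcode}
\end{equation}
for all basis states of all depth-$D$ circuits.
Take the largest $D\geq1$ with $16N^{800D}\leq2^{\lfloor m/4\rfloor}$.
(If there is none, $m/\log N$ is bounded and the first term dominates.)
Then $\langle\Pi\rangle\leq1/2$, and Eq.~\ref{eq:ratio} gives $L\leq16N^{800D}<2^m$.
As $D=\Omega(m/\log N)$, this completes the proof.

\section{Improving zero-cost symmetry verification}\label{sec:zero}
With $n_2=0$, Eq.~\ref{eq:gates} shows that the overhead $p^{-2}$ of post-processing cannot be improved for the worst state.
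That state has exactly one error in every rejected shot.
Under local noise with small $p$, a rejected shot usually has many errors, and this can be exploited without any two-qubit gates.

In this section, $\rho$ is a state in the target space that has suffered independent depolarizing noise, with error probability $q$ per qubit.
A \emph{block group} divides the qubits into blocks of even size $n\geq4$, each carrying the symmetries $X^{\otimes n}$ and $Z^{\otimes n}$ suggested in Ref.~\cite{Bon18}.

\medskip\noindent\textbf{Result 3.}
\emph{(a) Let $\GG$ be a block group, and let $P$ act on $\kappa$ blocks.
Single-qubit measurements give estimators $Y_P$ and $Y_1$ that are unbiased for all states and, under the above noise, achieve}
\begin{equation}
\Gamma=O\big(2^\kappa p^{-(3+nq)/2}\big).
\end{equation}

\emph{(b) Let $\GG$ be any detecting group.
Let $Y_P$ be any single-shot estimator from adaptive single-qubit measurements that is unbiased for all states.
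On the depolarized state $\sigma$, it has $\EE[Y_P^2]\geq e^{-Nq(1+O(q))/2}$.}
\medskip

For block groups $\ln p^{-1}=Nq(1+O(nq))$, so the two parts agree as $nq\to0$.
The best second moment is then $p^{1/2}$, which corresponds to an overhead $p^{-3/2}$.

To show (a), write $\Pi_b=\frac14(1+S_1+S_2+S_3)$ for the projector of block $b$.
On a block where $P$ is trivial, measure one of $S_1,S_2,S_3$ uniformly at random, as in the verification of Bell states~\cite{Pal18}.
For outcome $s$, record $w_b=(1+3s)/4$.
The mean of the measured operator is $(4\Pi_b-1)/3$, and $w_b^2=(5+3s)/8$.
The first and second moments of $w_b$ are thus represented by the operators
\begin{equation}
\Pi_b\quad\text{and}\quad(1+\Pi_b)/2.
\end{equation}
On a block where $P$ acts as $P_b\neq1$, let $w_b$ be the outcome of $P_bg$ for a uniformly random $g\in\{1,S_1,S_2,S_3\}$.
The choices on different blocks are independent, so $Y_P=\prod_bw_b$ has mean $\Tr[P\Pi\rho]$ for every state.

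Under depolarizing noise, the blocks violate their symmetries independently, with probability
\begin{equation}
\bar q=\tfrac34\big[1-(1-4q/3)^n\big]\leq nq.
\end{equation}
Hence $p=(1-\bar q)^{N/n}$.
Using $\ln(1-\bar q)\geq-\bar q/(1-\bar q)$,
\begin{equation}
\EE[Y_P^2]=(1-\bar q/2)^{N/n-\kappa}\leq2^\kappa p^{(1-\bar q)/2}.
\end{equation}
The same holds for $Y_1$ with $\kappa=0$, and Eq.~\ref{eq:gamma} gives (a).

To show (b), we use only that each measurement operator $E_x$ can be taken to be a nonnegative multiple of a pure product state.
Unbiasedness means that $\sum_xY_P(x)E_x=P\Pi$.
For any Hermitian $\Delta$, the Cauchy--Schwarz inequality then gives
\begin{equation}
\Tr[P\Pi\Delta]^2\leq\EE[Y_P^2]\sum_x\frac{\Tr[E_x\Delta]^2}{\Tr[E_x\rho]}.\label{eq:cs}
\end{equation}
Let $\Lambda_{a,b}$ apply the self-adjoint map $A\mapsto aA+b(\Tr[A]-A)$ to every qubit.
This map sends a pure qubit state $\psi$ to $a\psi+b\psi^\perp$.
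With $f=2q/3$ we have $\rho=\Lambda_{1-f,f}(\sigma)$, and we choose
\begin{equation}
\Delta=\Lambda_{1+f/2,-f/2}(P\sigma).
\end{equation}

Move both maps onto $E_x$.
Each trace becomes a weighted sum over the $2^N$ product states obtained from $E_x$ by replacing some factors with their orthogonal states.
On each of these $|\langle P\sigma\rangle|\leq\langle\sigma\rangle$, so a second use of Cauchy--Schwarz gives
\begin{equation}
\Tr[E_x\Delta]^2\leq\Tr[E_x\rho]\,\Tr[E_x\Lambda_{a,b}(\sigma)],
\end{equation}
where $a=(1+f/2)^2/(1-f)$ and $b=f/4$.
The sum in Eq.~\ref{eq:cs} is therefore at most $\Tr[\Lambda_{a,b}(\sigma)]=(a+b)^N$.

The map that defines $\Delta$ multiplies a Pauli operator of weight $w$ by $(1+f)^w$.
As $\GG$ is detecting, a uniformly random $g\in\GG$ is uniform over the four Pauli operators on each qubit.
The mean weight $|Pg|$ is thus $3N/4$, and by convexity
\begin{equation}
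\Tr[P\Pi\Delta]=2^{-r}\sum_g(1+f)^{|Pg|}\geq(1+f)^{3N/4}.
\end{equation}
Combining these bounds,
\begin{equation}
\EE[Y_P^2]\geq\Big[\frac{(1+f)^{3/2}(1-f)}{1+5f/4}\Big]^N.
\end{equation}
The logarithm of the bracket is $-3f/4+O(f^2)=-q/2+O(q^2)$, which proves (b).

\section{Faults in the verification circuit}\label{sec:noise}
The gates added in Sec.~\ref{sec:circuits} can fail.
As the circuit is Clifford, a Pauli fault adds a fixed vector to the $M$ recorded bits.
This has two useful consequences.

First, for large $N$ almost all gates in Result 1(b) are covered by the checks themselves.
Two paired qubits start with equal columns $(x,z)$, and end with columns $(x,0)$ and $(0,z)$.
Any Pauli fault on the pair therefore adds one of $0$, $x$, $z$ or $x+z$ to the record.
The same vectors result from errors on just one of the two qubits before the circuit.
If $\GG$ is detecting, each such error passes all $m$ checks with probability $2^{-m}$.
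Now fix a qubit.
Except with probability $3\cdot2^{-m}$ over the choice of checks, every Pauli fault at its pairing gate either has no effect or flips a check.
Only the other gates lack this guarantee, and there are at most $M4^M$ of them for any $N$.

Second, calibrated Pauli noise can be removed exactly by linear inversion, much as Ref.~\cite{Bon18} assumes for readout errors.
Let location $l$ fail independently with probability $q_l<1/2$, and let $\nu$ be the known distribution of the vector added to the record.
The Neumann series for each location shows that the convolution inverse of $\nu$ obeys
\begin{equation}
\|\nu^{-1}\|_1\leq\prod_l(1-2q_l)^{-1}.
\end{equation}
Let $\gamma$ bound this product for all the circuits used.
For a noisy record $v$, the variable $Y'(v)=\sum_e\nu^{-1}(e)Y_P(v+e)$ has the noiseless mean, and satisfies
\begin{equation}
Y'(v)^2\leq\gamma\sum_e|\nu^{-1}(e)|\,Y_P(v+e)^2.
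\end{equation}

Suppose that $\Tr[g\rho]\geq0$ for all $g\in\GG$.
This holds, for example, if $\rho$ is prepared from the target space by symmetric gates and Pauli channels with error probabilities at most $1/2$.
The ideal check bits take the value $s$ with probability
\begin{equation}
2^{-m}\sum_{y\in\FF_2^m}(-1)^{s\cdot y}\,\Tr[g_1^{y_1}\cdots g_m^{y_m}\rho],
\end{equation}
which is then largest at $s=0$.
No shift of the record can raise the probability of acceptance, so
\begin{equation}
\EE[Y'^2]\leq\gamma^2(p+2^{-m}).
\end{equation}
The overhead becomes $O(\gamma^2/p)$, with no added bias.
For small $q_l$ we have $\gamma^2\approx e^{4\sum_lq_l}$, which involves only the faults of the verification circuit and readout.

\section{Conclusion}
We have shown that an arbitrary group of Pauli symmetries can be verified with the optimal overhead $O(p^{-1})$, without ancillas, at a depth that stays bounded as the system grows at fixed $p$.
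We have found the required depth up to a constant factor, and the required number of two-qubit gates to leading order.
With no two-qubit gates at all, the exponent $2$ of post-processing is optimal for the worst state, but falls to $3/2$ for block groups under weak depolarizing noise.

These protocols estimate the same quantity as Ref.~\cite{Bon18}, so errors that commute with every symmetry remain.
They apply at the end of a computation, and not in its bulk.
The bounds are analytical and their constants are not optimized, so the system size at which the circuits pay off is still to be found.
The lower bounds on circuit cost assume no ancillas and no mid-circuit measurements, and the depth bound concerns the worst group.
Particular groups can be easier; for example, sparse generators can be measured in constant depth with one ancilla each.
It would be useful to know the best zero-cost exponent for lattice gauge theories and local fermion encodings, and whether similar savings exist for non-Pauli symmetries.

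\appendix
\section*{Appendix: Overlap of shallow circuits with a random symmetry sector}
Here we prove Eq.~\ref{eq:randomcode}.
We identify Pauli operators, up to sign, with vectors in $\FF_2^{2N}$.
Let $\GG$ be a uniformly random commuting subspace of dimension $r=\lfloor N/4\rfloor$, with any consistent choice of signs.

First fix a pure state $\phi$, and put $a(h)=|\langle h\rangle|\leq1$.
Purity gives $\sum_ha(h)^2=2^N$, and hence $\sum_ha(h)\leq2^{3N/2}$.
Define
\begin{equation}
F=\sum_{g\in\GG}a(g)\geq2^r\langle\Pi\rangle.
\end{equation}
The Clifford group acts transitively on ordered lists of $j$ independent commuting Pauli operators.
A given list therefore lies in $\GG$ with probability
\begin{equation}
\prod_{i=0}^{j-1}\frac{2^r-2^i}{2^{2N-i}-2^i}\leq2^{j(r-2N)+j^2/2}.
\end{equation}
Expand $\EE[F^r]$ as a sum over lists of $r$ Pauli operators.
A list of rank $j$ is specified by $j$ positions that hold a basis, the basis itself, and one of at most $2^{j(r-j)}$ choices for the other entries.
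Bounding $a$ by one on those other entries,
\begin{align}
\EE[F^r]&\leq\sum_{j=0}^r\binom rj2^{j(r-j)+3Nj/2+j(r-2N)+j^2/2}\nonumber\\
&\leq\sum_{j=0}^r\binom rj2^{j(2r-N/2)}\leq2^r.
\end{align}
As $r\geq N/8$, Markov's inequality gives
\begin{equation}
\Pr[F\geq2N^{800D}]\leq N^{-100ND}.\label{eq:tail}
\end{equation}

We now extend this to all depth-$D$ circuits.
Each basis state has the form $U_K\cdots U_1|0\ldots0\rangle$, with $K\leq ND$ one- and two-qubit unitaries arranged in one of at most $N^{ND}$ layouts.
For each gate, take a net of unitaries with precision $1/(2ND)$ in operator norm.
A volume estimate in at most $32$ real dimensions shows that $(1+4ND)^{32}\leq N^{96}$ points suffice.
This gives at most $N^{97ND}$ net states in total.
By Eq.~\ref{eq:tail} and a union bound, some $\GG$ has $2^r\langle\Pi\rangle\leq2N^{800D}$ on all of them.

Fix this group and a layout.
Let $A$ be the maximum of $\|\Pi U_K\cdots U_1|0\ldots0\rangle\|$ over unitary gates.
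Every matrix of norm at most one is a convex combination of unitaries.
If one gate is replaced by a matrix of norm $\xi$, the expression is therefore at most $\xi A$.
Start from a maximizing circuit, and move its gates to the net one at a time.
Each move changes the expression by at most $A/(2ND)$, so some net state attains at least $A/2$.
Hence $2^rA^2\leq8N^{800D}$, which is Eq.~\ref{eq:randomcode}.

\begin{thebibliography}{99}
\bibitem{Tem17} K. Temme, S. Bravyi, and J. M. Gambetta, Phys. Rev. Lett. \textbf{119}, 180509 (2017).
\bibitem{Cai23} Z. Cai \emph{et al.}, Rev. Mod. Phys. \textbf{95}, 045005 (2023).
\bibitem{Bon18} X. Bonet-Monroig, R. Sagastizabal, M. Singh, and T. E. O'Brien, Phys. Rev. A \textbf{98}, 062339 (2018).
\bibitem{Mca19} S. McArdle, X. Yuan, and S. Benjamin, Phys. Rev. Lett. \textbf{122}, 180501 (2019).
\bibitem{Mcc20} J. R. McClean, Z. Jiang, N. C. Rubin, R. Babbush, and H. Neven, Nat. Commun. \textbf{11}, 636 (2020).
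\bibitem{Cai21} Z. Cai, Quantum \textbf{5}, 548 (2021).
\bibitem{Tsu23} K. Tsubouchi, Y. Suzuki, Y. Tokunaga, N. Yoshioka, and S. Endo, Phys. Rev. A \textbf{108}, 042426 (2023).
\bibitem{Tom26} A. Tomlinson, G. Van Goffrier, B. Chakraborty, and Z. Cai, arXiv:2608.21103.
\bibitem{Wad25} K. Wada, H. Harada, Y. Suzuki, Y. Tokunaga, N. Yamamoto, and S. Endo, arXiv:2512.06260.
\bibitem{Ole26} T. O'Leary, D. J. Egger, and D. Jaksch, arXiv:2607.01072.
\bibitem{Cra21} O. Crawford \emph{et al.}, Quantum \textbf{5}, 385 (2021).
\bibitem{Mur23} E. M. Murairi and M. J. Cervia, arXiv:2306.00170.
\bibitem{Jia20} J. Jiang, X. Sun, S.-H. Teng, B. Wu, K. Wu, and J. Zhang, in \emph{Proc. SODA 2020}, arXiv:1907.05087.
\bibitem{Dep26} \emph{The worst-case depth of Clifford circuits is asymptotically $4n/\log_2n$}, arXiv:2612.11583.
\bibitem{Dal23} B. DalFavero \emph{et al.}, arXiv:2312.11840.
\bibitem{Ben96} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A \textbf{54}, 3824 (1996).
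\bibitem{Pat08} K. N. Patel, I. L. Markov, and J. P. Hayes, Quantum Inf. Comput. \textbf{8}, 282 (2008).
\bibitem{Moo01} C. Moore and M. Nilsson, SIAM J. Comput. \textbf{31}, 799 (2001).
\bibitem{Zel54} D. Zelinsky, Proc. Amer. Math. Soc. \textbf{5}, 627 (1954).
\bibitem{Mas18} D. Maslov and M. Roetteler, IEEE Trans. Inf. Theory \textbf{64}, 4729 (2018).
\bibitem{Bru06} T. Brun, I. Devetak, and M.-H. Hsieh, Science \textbf{314}, 436 (2006).
\bibitem{Bra06} S. Bravyi, M. B. Hastings, and F. Verstraete, Phys. Rev. Lett. \textbf{97}, 050401 (2006).
\bibitem{Ans20} A. Anshu and C. Nirkhe, arXiv:2011.02044.
\bibitem{Cal96} A. R. Calderbank and P. W. Shor, Phys. Rev. A \textbf{54}, 1098 (1996).
\bibitem{Kni97} E. Knill and R. Laflamme, Phys. Rev. A \textbf{55}, 900 (1997).
\bibitem{Pal18} S. Pallister, N. Linden, and A. Montanaro, Phys. Rev. Lett. \textbf{120}, 170502 (2018).
\end{thebibliography}
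\end{document}
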